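# A Murnaghan–Nakayama rule for Hecke–Clifford algebras of every level

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Previous results.** Wan and Wang [WW] proved a Frobenius formula for the finite Hecke–Clifford algebra. Jing and Liu [JL1] deduced a Murnaghan–Nakayama rule that sums over generalized double strips. They later recovered it from Macdonald polynomials [JL2] and found generating functions for the same characters [JL3].

The finite algebra is the level-one member of the family of cyclotomic Hecke–Clifford algebras [BK]. Shi and Wan [SW] constructed the simple modules of the generic algebras of every level. To my knowledge, no Murnaghan–Nakayama rule or Frobenius formula is known beyond level one. For the degenerate (Sergeev) algebras, Li and Shi [LS] found a basis of the even cocenter and asked whether these characters can be computed.

**New results.**

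- Theorem A is a Murnaghan–Nakayama rule for all levels and all three types of cyclotomic polynomial. Its constant term at level one is the rule of [JL1].
- Theorem B is a second rule. It uses only border strips and double strips, with a closed weight for each, and is new even at level one.
- Theorem C shows that these rules give the full character table. It also identifies the even cocenter of the affine algebras with an enveloping algebra, which yields a Frobenius formula at every level.
- Theorem D answers the question of Li and Shi for generic parameters.

Summing seminormal matrix entries by a poset identity is Greene's idea [G], used for Ariki–Koike algebras by Halverson and Ram [HR]. Here the Clifford generators add a sum over two eigenvalues for each box, and evaluating that sum is the main new step. Theorem C(c) is a spin analogue of results for affine Hecke algebras [MS, CLLSS]. Its degenerate counterpart was studied in [R, OR].

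## 2. Statements

### 2.1. Algebras and modules

Let $K$ be an algebraic closure of $\mathbb Q(q,Q_1,Q_2,\dots)$, where $q$ and the $Q_l$ are indeterminates. Put
$$\epsilon=q-q^{-1},\quad \kappa=q+q^{-1},\quad z(\omega)=\tfrac2\kappa(q\omega+q^{-1}\omega^{-1}),\quad D_\gamma(z)=1-\gamma z+\gamma^2 .$$

The affine Hecke–Clifford superalgebra $\mathcal H_n$ [JN, BK] has even generators $T_1,\dots,T_{n-1}$, commuting even generators $X_1^{\pm1},\dots,X_n^{\pm1}$, and anticommuting odd generators $C_1,\dots,C_n$. The $T_i$ satisfy the braid relations, and
$$T_i^2=\epsilon T_i+1,\quad C_i^2=1,\quad X_iC_i=C_iX_i^{-1},\quad T_iC_i=C_{i+1}T_i,\quad (T_i+\epsilon C_iC_{i+1})X_iT_i=X_{i+1}.$$
Also $X_i$ commutes with $C_j$ for $j\ne i$, and $T_i$ commutes with $X_j,C_j$ for $j\neq i,i+1$. For $h\in\mathcal H_a$ and $h'\in\mathcal H_b$, let $h\otimes h'\in\mathcal H_{a+b}$ be their product after the indices of $h'$ are shifted by $a$. Write $T_{[k]}=T_1\cdots T_{k-1}$.

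A *level* $L=(m,e)$ consists of $m\ge0$ ordinary components, with parameters $Q_1,\dots,Q_m$, and $e\in\{0,1,2\}$ shifted components. The first shifted component has parameter $Q_+=1$ and the second has $Q_-=-1$. The cyclotomic algebra $\mathcal H_n^L$ is the quotient of $\mathcal H_n$ by the relation
$$\prod_{l\text{ shifted}}(X_1-Q_l)\prod_{l=1}^m\bigl(X_1+X_1^{-1}-z(Q_l)\bigr)=0 .$$
The case $L=(0,1)$ is the finite Hecke–Clifford algebra.

A *shape* $\lambda$ consists of a Young diagram for each ordinary component and a shifted diagram for each shifted component. Boxes are partially ordered, increasing to the east and south. The box $p=(i,j)$ in component $l$ has content $j-i$ and residue $\omega_p=Q_lq^{2(j-i)}$. Put $z_p=z(\omega_p)$.

A *diagonal* is the set of boxes of one content in one component. A *main diagonal* has content $0$ and lies in a shifted component. Distinct diagonals have distinct values of $z_p$, and $z_p=\pm2$ only on main diagonals. Let $d(\lambda)$ be the number of boxes on main diagonals.

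We use the following result [SW, Theorems 1.1 and 4.5].

> The algebra $\mathcal H_n^L$ is semisimple. Its simple supermodules $\mathbb D(\lambda)$ are indexed by the shapes of size $n$. The $X_i$ act diagonalizably, and $\mathbb D(\lambda)$ is a direct sum of subspaces indexed by the standard tableaux $\mathfrak t$ of shape $\lambda$. Each subspace is stable under all $X_i,C_i$ and has dimension $2^{n-\lfloor d(\lambda)/2\rfloor}$. On it $X_i+X_i^{-1}$ acts by $z_p$, where $p$ is the box of $\mathfrak t$ containing $i$.

Normalize the characters by $\chi^\lambda(h)=2^{\lfloor d(\lambda)/2\rfloor}\operatorname{tr}(h,\mathbb D(\lambda))$ for $h\in\mathcal H_n$.

### 2.2. The general rule

Let $\theta=\lambda/\nu$ be a skew shape. A diagonal of $\theta$ is *thin* if it has one box and *thick* if it has two. A *thin run* or *thick run* is a maximal sequence of consecutive diagonals of that kind. As in [JL1], $\theta$ is a *generalized double strip* if no diagonal has more than two boxes.

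For $p\in\theta$, put $m^-(p)=-1$ if $p$ is minimal in $\theta$. Put $m^-(p)=1$ if its north and west neighbours lie in $\theta$ but its northwest neighbour does not. Otherwise put $m^-(p)=0$. Define $m^+(p)$ in the same way using maximal, south, east and southeast. Set
$$\mathsf u=\binom11,\quad \mathsf v=\tfrac2\kappa(q,\ q^{-1}),\quad \mathsf E=\begin{pmatrix}q&0\\0&-q^{-1}\end{pmatrix},\quad \mathsf N=\epsilon\,\mathsf u\mathsf v-\mathsf E,$$
$$\mathsf X_p=\frac1\kappa\begin{pmatrix}2q\omega_p&-\epsilon\omega_p\\ \epsilon\omega_p^{-1}&2q^{-1}\omega_p^{-1}\end{pmatrix},\qquad H_p=(1-\alpha\mathsf X_p^{-1})^{m^-(p)}(1-\beta\mathsf X_p)^{m^+(p)} .$$
The matrix $\mathsf X_p$ has trace $z_p$ and determinant $1$. Hence $\det H_p=D_\alpha(z_p)^{m^-(p)}D_\beta(z_p)^{m^+(p)}$.

Let $\rho$ be a thin run with boxes $p_1,\dots,p_d$ in order of increasing content. Put $S_i=\mathsf E$ if $p_{i+1}$ is east of $p_i$, and $S_i=\mathsf N$ if it is north of $p_i$. Define
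$$W(\rho)=\mathsf v\,H_{p_d}S_{d-1}H_{p_{d-1}}\cdots S_1H_{p_1}\mathsf u .$$
For a nonempty generalized double strip with $r$ thin runs and $c$ thick diagonals, define
$$\Omega_\theta(\alpha,\beta)=(-1)^c\bigl(\epsilon(1-\alpha\beta)\bigr)^{r-1}\prod_{\eta}2(1-\eta\alpha)(1-\eta\beta)\prod_{p}\det H_p\prod_\rho W(\rho).$$
Here $\eta=\pm1$ runs over the residues of the thick main diagonals, $p$ over the boxes on thick diagonals, and $\rho$ over the thin runs.

For $a\ge0$, let $[\alpha^a]$ extract the Taylor coefficient at $0$. For $a<0$, let it extract minus the coefficient of $\alpha^a$ in the expansion at $\infty$. Thus $[\alpha^a](1-\alpha x)^{-1}=x^a$ for all $a\in\mathbb Z$.

**Theorem A.** *For every level, every shape $\lambda$ of size $n\ge k\geq 1$, every $h\in\mathcal H_{n-k}$ and all $a,b\in\mathbb Z$,*
$$\chi^\lambda\bigl(h\otimes X_1^{-a}X_k^{b}T_{[k]}\bigr)=\sum_\nu\bigl([\alpha^a][\beta^b]\,\Omega_{\lambda/\nu}\bigr)\chi^\nu(h),$$
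*where $\lambda/\nu$ runs over the generalized double strips of size $k$.*

All these coefficients lie in $R=\mathbb Z[q^{\pm1},\kappa^{-1},Q_1^{\pm1},Q_2^{\pm1},\dots]$.

To recover [JL1], take $L=(0,1)$ and $\alpha=\beta=0$, so that every $H_p=1$. The parameter there is $t=q^2$ and the generators are $qT_i$. Their polynomials $f_d=2(t-1)(t^d-(-1)^d)/(t+1)$ satisfy $\epsilon\,\mathsf v\mathsf E^{d-1}\mathsf u=q^{-d}f_d$. Expanding each $\mathsf N=\epsilon\mathsf u\mathsf v-\mathsf E$ gives their sum over coarsenings of the row lengths.

### 2.3. A rule with closed weights

Call a generalized double strip a *strip* if $r=1$. There are two kinds.

- A *border strip* has $c=0$.
- A *double strip* lies in a shifted component with parameter $\eta$. It consists of thick diagonals $0,\dots,c-1$, with $c\geq1$, followed by one thin run.

Let $k=|\theta|$, let $\mathrm{ht}$ be the number of north steps in the thin run, and let $\omega$ be the residue of the first box of that run. Define
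$$(\operatorname{sgn}\theta,\ \xi_\theta)=\begin{cases}\bigl((-1)^{\mathrm{ht}},\ q^k\omega\bigr)&\text{for a border strip},\\ \bigl(2(-1)^{c+\mathrm{ht}},\ \eta q^{k-2c}\bigr)&\text{for a double strip}.\end{cases}$$
For $j\ge1$, put $Y_{k,j}=\sum_{i=1}^jX_1^iX_k^{j-i}\,T_{[k]}$. Define Laurent polynomials $\phi_{k,j}(\xi)$ by
$$\sum_{j\ge1}\phi_{k,j}(\xi)\beta^j=\frac2\kappa\cdot\frac{(\beta-(-1)^k\beta^3)(\xi-(-1)^k\xi^{-1})-(1-(-1)^k)(q^k+q^{-k})\beta^2}{D_\beta(z(q^{-k}\xi))\,D_\beta(z(q^{k-2}\xi))}.\tag{1}$$

**Theorem B.** *For every level, every $h\in\mathcal H_{n-k}$ and every $j\geq1$,*
$$\chi^\lambda(h\otimes Y_{k,j})=\sum_{\lambda/\nu\text{ a strip of size }k}\operatorname{sgn}(\lambda/\nu)\,\phi_{k,j}(\xi_{\lambda/\nu})\,\chi^\nu(h).$$

For example, $\phi_{k,1}=\frac2\kappa(\xi-(-1)^k\xi^{-1})$. At level one this gives $\chi^{(2,1)}(T_1T_2)=-4$. So the trace of $(qT_1)(qT_2)$ is $-2t$, as in the table of [JL1].

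### 2.4. Character table and cocenter

Put $Y_{k,0}=T_{[k]}$ for odd $k$, and define
$$I=\{(k,j):k,j\ge1\}\cup\{(k,0):k\ge1\text{ odd}\}.$$
Let $I_L\subset I$ consist of the pairs with $1\le j\le m$ for $k$ even and $1\le j\le m+e$ for $k$ odd. For each finite multiset $\pi$ in $I$, fix any ordering and put $Y_\pi=\bigotimes_{(k,j)\in\pi}Y_{k,j}$ and $|\pi|=\sum k$.

Let $\mathrm{Tr}_n$ be the even part of $\mathcal H_n/[\mathcal H_n,\mathcal H_n]$, formed with ordinary commutators. Then $\mathrm{Tr}=\bigoplus_{n\geq0}\mathrm{Tr}_n$ is an algebra under $h*h'=h'\otimes h$.

Consider the quantum torus with basis $\tau_{k,j}$ and product $\tau_{k,j}\tau_{k',j'}=q^{k'j-kj'}\tau_{k+k',j+j'}$. Put $w_{k,j}=\tau_{k,j}-(-1)^k\tau_{k,-j}$ and $\{a\}=q^a-q^{-a}$. Then
$$[w_{k,j},w_{k',j'}]=\{k'j-kj'\}w_{k+k',j+j'}-(-1)^{k'}\{k'j+kj'\}w_{k+k',j-j'}.\tag2$$
So the $w_{k,j}$ with $(k,j)\in I$ form a basis of a Lie algebra $\mathfrak g$.

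Take one alphabet for each component. Let $|\lambda\rangle$ be the product of the Schur functions of the ordinary components of $\lambda$ and the Schur $P$-functions of its shifted components. These products form a basis of the polynomial ring $\mathcal F_L$ in the power sums $p_k^{(l)}$, where $k$ is odd if $l$ is shifted. Put $\operatorname{ch}_L(h)=\sum_\lambda\chi^\lambda(h)|\lambda\rangle$.

**Theorem C.**

*(a) The matrix $(\chi^\lambda(Y_\pi))$, with $\pi$ a multiset in $I_L$ and $|\lambda|=|\pi|=n$, is square and invertible. These $Y_\pi$ form a basis of the even cocenter of $\mathcal H_n^L$.*

*(b) The $Y_\pi$, with $\pi$ a multiset in $I$ and $|\pi|=n$, form a basis of $\mathrm{Tr}_n$.*

*(c) The Lie algebra $\mathfrak g$ acts on $\mathcal F_L$ by*
$$w_{k,j}|\nu\rangle=\sum_{\theta=\lambda/\nu\text{ a strip of size }k}\operatorname{sgn}\theta\,\bigl(\xi_\theta^j-(-1)^k\xi_\theta^{-j}\bigr)|\lambda\rangle.\tag3$$
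*There is an algebra isomorphism $\Psi:U(\mathfrak g)\to\mathrm{Tr}$ such that the Frobenius formula $\operatorname{ch}_L\Psi(u)=u\cdot1$ holds for every $L$.*

## 3. Reduction to a sum over tableaux

**Lemma 1.** *The $Y_\pi$ with $|\pi|=n$ span $\mathrm{Tr}_n$.*

*Proof.* Let $\mathcal O=\mathbb Q[q]_{(q-1)}$. The monomials $X^\gamma C^\delta T_w$ form a basis of $\mathcal H_n$ [BK]. Let $F_d$ be the $\mathcal O$-span of those with $\sum|\gamma_i|\le d$. Straightening has coefficients in $\mathbb Z[\epsilon]$ and does not increase the number of letters $X_i^{\pm1}$, so $F_aF_b\subseteq F_{a+b}$.

Let $M_d$ be the even part of $F_d/\sum_{a+b\le d}[F_a,F_b]$. This is a finitely generated $\mathcal O$-module. By Nakayama's lemma, it suffices to show that the $Y_\pi$ with $\sum j\le d$ span $M_d/(q-1)M_d$. There the $T_i$ become simple transpositions, which permute the $X_i$ and the $C_i$.

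After conjugation by a permutation, an even monomial becomes $\pm h_1\otimes\cdots\otimes h_r$. Each $h_i$ is a monomial in the $X$'s and $C$'s times a cycle $\sigma=T_{[k]}$. If some $h_i$ is odd, it anticommutes with the product of the other factors. The monomial is then half a commutator, so it vanishes.

Suppose all the $h_i$ are even. Move a letter $X_s^{\pm1}$ or $C_s$ from the left end to the right end and back through $\sigma$. This replaces $s$ by $\sigma(s)$. Repeating, we collect all letters of a block at its first index, and the block becomes $\pm X_1^j\sigma$.

Conjugation by $C_1\cdots C_k$ sends $X_1^j\sigma$ to $(-1)^{k-1}X_1^{-j}\sigma$. So either the monomial vanishes or we may assume $(k,j)\in I$ in each block. Conjugation by permutations reorders the blocks arbitrarily. Finally, the same moves turn $Y_{k,j}$ into $\max(j,1)X_1^j\sigma$. ∎

Write $\bar x=x^{-1}$ and $(x:y)=1-x/y$. For each box $p$, let $x_p$ be a root of $x+\bar x=z_p$. Let $\langle\cdot\rangle$ denote the average over independent choices of these roots. For a skew shape $\theta$ of size $k$, put
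$$\mathrm{wt}_\theta(F)=2^k\epsilon^{k-1}\sum_{(p_1,\dots,p_k)}\left\langle\frac{F(x_{p_1},\dots,x_{p_k})}{(x_{p_1}:x_{p_2})\cdots(x_{p_{k-1}}:x_{p_k})}\right\rangle ,$$
summed over the linear extensions of $\theta$, that is, its standard tableaux. Consecutive entries lie on different diagonals, so the denominators are nonzero.

**Lemma 2.** *For $h\in\mathcal H_{n-k}$ and a Laurent polynomial $F$ in $X_1,\dots,X_k$,*
$$\chi^\lambda(h\otimes FT_{[k]})=\sum_{\nu\subset\lambda,\ |\nu|=n-k}\mathrm{wt}_{\lambda/\nu}(F)\,\chi^\nu(h).$$

*Proof.* The operators $1-X_iX_{i+1}^{\pm1}$ are invertible on $\mathbb D(\lambda)$. Define $\Phi_i$ by
$$T_i=\Phi_i+\frac{\epsilon}{1-X_iX_{i+1}^{-1}}-\frac{\epsilon}{1-X_iX_{i+1}}C_iC_{i+1}.$$
This is the intertwiner of [JN], and it satisfies $\Phi_iX_j=X_{s_i(j)}\Phi_i$. Let $G$ be a Laurent polynomial in $X_1,\dots,X_n$, and let $T_J$ be the increasing product of the $T_i$ with $i\in J$. Expand $GT_J$.

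A term containing some $\Phi_i$ permutes the eigenvalues of the $X_j+X_j^{-1}$ by a permutation having $i$ and $i+1$ in the same cycle. Those two eigenvalues always differ. Hence the term moves every joint eigenspace and has trace zero.

The other terms have the form $g(X)C_S$, where $C_S$ is a product of an even number of distinct $C_s$. Suppose $S\ne\emptyset$. Such a term preserves a joint eigenspace of the $X_j$ only if $X_s=\pm1$ there for all $s\in S$. In that case each $C_s$ with $s\in S$ preserves the eigenspace and anticommutes with $C_S$, so the trace is again zero.

Within the subspace of one tableau, the $C_i$ permute the joint eigenspaces of the $X_j$ transitively. Therefore
$$\chi^\lambda(GT_J)=2^n\sum_{(p_1,\dots,p_n)}\Bigl\langle G(x_{p_1},\dots,x_{p_n})\prod_{i\in J}\frac\epsilon{(x_{p_i}:x_{p_{i+1}})}\Bigr\rangle.$$
Splitting each tableau after its first $n-k$ entries proves the lemma for $h=Y_\pi$.

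Both sides of the lemma vanish for odd $h$. They also vanish on commutators, because $1\otimes FT_{[k]}$ commutes with $\mathcal H_{n-k}\otimes1$. Lemma 1 completes the proof. ∎

## 4. Proof of Theorem A

Put $A(x)=1-\alpha\bar x$ and $B(x)=1-\beta x$. By Lemma 2, it suffices to prove the following.

**Proposition 3.** *The weight $\mathrm{wt}_\theta\bigl(1/(A(X_1)B(X_k))\bigr)$ equals $\Omega_\theta$ if $\theta$ is a generalized double strip, and is zero otherwise.*

The shape $\theta$ is a convex subposet, so two adjacent nonempty diagonals form a chain that alternates between them. Their lengths therefore differ by at most one. We order diagonals from left to right by content. A diagonal with at least two boxes has a nonempty right neighbour, and it has a nonempty left neighbour unless it is main.

We will use a second description of $m^-$:

$(\ast)$ The number $m^-(p)$ is zero unless $p$ is the least box on its diagonal. In that case it is $-1$ plus the number of adjacent diagonals containing a smaller box.

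The dual statement holds for $m^+$.

### Step 1: Greene's identity

Greene's theorem [G] says the following. Let $P$ be a finite poset with a least and a greatest element, whose Hasse diagram has an upward planar drawing. Let $\mu$ be its Möbius function. Then
$$\sum_{(p_1,p_2,\dots)}\ \prod_i(x_{p_{i+1}}-x_{p_i})^{-1}=\prod_{p<p'}(x_{p'}-x_p)^{\mu(p,p')},$$
summed over linear extensions. Since $\sum_{p<p'}\mu(p,p')=-1$ for each nonminimal $p'$, we may replace every difference $y-x$ by $(x:y)$.

Apply this to $\theta\cup\{\hat0,\hat1\}$ with $x_{\hat0}=\alpha$ and $x_{\hat1}=\beta^{-1}$. For a planar drawing, place the diagonals on separate vertical lines, and lead the edges to $\hat0$ and $\hat1$ out along these lines.

For $p<p'$ in $\theta$, the value $\mu(p,p')$ is $-1$ for a cover, $1$ if the interval $[p,p']$ is a $2\times2$ square, and $0$ otherwise. The Möbius recursion then gives $\mu(\hat0,p)=m^-(p)$ and $\mu(p,\hat1)=m^+(p)$. By $(\ast)$,
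$$\mu(\hat0,\hat1)=-1-\sum_pm^-(p)=\mathrm{cc}-1,$$
where $\mathrm{cc}$ is the number of connected components of $\theta$. So the weight in Proposition 3 equals
$$\frac{(1-\alpha\beta)^{\mathrm{cc}-1}}\epsilon\left\langle(2\epsilon)^k\,\frac{\prod_{[p,p']\text{ a square}}(x_p:x_{p'})}{\prod_{p\lessdot p'}(x_p:x_{p'})}\prod_pA(x_p)^{m^-(p)}B(x_p)^{m^+(p)}\right\rangle.\tag4$$

### Step 2: local factors

On a non-main diagonal, the factors from squares vanish unless the values alternate as $x,\bar x,x,\dots$. On a main diagonal $x=\bar x$, so alternation is automatic. We therefore keep one variable for each diagonal, the value on its least box. For a non-main thick diagonal this restriction contributes a factor $\frac12$ to the average.

By $(\ast)$, the averaged expression is a product of one factor for each diagonal and one for each adjacent pair of diagonals. A thin diagonal, a non-main thick diagonal, and a thick main diagonal contribute, respectively,
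$$V_1(x)=\frac{2\epsilon}{A(x)B(x)},\qquad V_2(x)=\frac{2\epsilon^2(1-x^2)}{A(x)B(\bar x)},\qquad\frac{4\epsilon^2}{A(\eta)B(\eta)}.$$
An adjacent pair contributes $A$ at the second smallest box of its chain and $B$ at the second largest, divided by the factors of its covers. Write $z_x=x+\bar x$, and note that $(x:y)(y:\bar x)=x(z_x-z_y)$. This gives the following table.

| Lengths | Values along the chain | Factor |
|---|---|---|
| $1,1$ | $x,y$ | $A(y)B(x)/(x:y)$ |
| $2,1$ | $x,y,\bar x$ | $A(y)B(y)\cdot\bar x/(z_x-z_y)$ |
| $2,2$ | $x,y,\bar x,\bar y$ | $A(y)B(\bar x)/\bigl((z_x-z_y)(x-y)\bigr)$ |
| $2,3$ | $y,x,\bar y,\bar x,y$ | $A(x)B(\bar x)/(z_x-z_y)^2$ |

In the second row, assign $A(y)B(y)$ to the thin diagonal and the rest to the thick one. The factor in the last row does not depend on the choice of $y$. Hence the average over each run factors out of (4).

### Step 3: thick runs

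Let a thick run have contents $s,\dots,t$ and variables $x_s,\dots,x_t$, and suppose diagonal $t+1$ is thin. Write $\omega_i,z_i$ for the data of diagonal $i$, and put $\Delta_i=z_i-z_{i-1}$. The definition of $z$ gives
$$\Delta_i=\tfrac{2\epsilon}\kappa(\omega_i-\omega_i^{-1}),\qquad \Delta_i\Delta_{i+1}=\epsilon^2(z_i^2-4).\tag5$$
We also need the identity
$$\left\langle\frac{(\bar x-x)\,x}{(x-\gamma)(x-y)}\right\rangle_x=\frac{(z_x^2-4)(1-\gamma y)}{2D_\gamma(z_x)D_y(z_x)}.\tag6$$
It follows by writing the fraction as $(\bar x-x)(\bar x-\gamma-y+\gamma yx)/(D_\gamma(z_x)D_y(z_x))$.

For $s<i\le t$, let $K_i$ be the factor of the pair $(i-1,i)$. Put $\gamma_i=\alpha$ if the least box of this pair lies on diagonal $i$, and $\gamma_i=\beta$ otherwise. With $x=x_i$ and $y=x_{i-1}$, both cases give
$$\bar x\,V_2(x)K_i=\frac{2\epsilon^2(1-\gamma_i\bar y)}{\Delta_i}\cdot\frac{(\bar x-x)x}{(x-\gamma_i)(x-y)}.$$
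Since $D_y(z_i)=-y\Delta_i$, equations (5) and (6) yield
$$\Bigl\langle\frac{\bar x_i}{\Delta_{i+1}}V_2(x_i)K_i\Bigr\rangle_{x_i}=-\frac{D_{\gamma_i}(z_{i-1})}{D_{\gamma_i}(z_i)}\cdot\frac{\bar x_{i-1}}{\Delta_i}.$$

Let $\Pi$ be the product of $\det H_p$ over the boxes of the run. By $(\ast)$,
$$\Pi=\frac1{D_\alpha(z_s)D_\beta(z_s)}\prod_{i=s+1}^t\frac{D_{\gamma_i}(z_{i-1})}{D_{\gamma_i}(z_i)}.\tag7$$
The pair $(t,t+1)$ supplies the initial factor $-\bar x_t/\Delta_{t+1}$. Averaging over $x_t,\dots,x_{s+1}$ in turn therefore leaves
$$(-1)^{t-s+1}\,\Pi\,D_\alpha(z_s)D_\beta(z_s)\,\bar x_s/\Delta_{s+1}.$$
It remains to include the factors of diagonal $s$ and of the pair $(s-1,s)$. There are three cases.

1. *Diagonal $s-1$ is thin.* Multiply by $V_2(x_s)\bar x_s/\Delta_s$. By (6),
$$\langle\bar x_s^2V_2(x_s)\rangle=\frac{\epsilon^2(z_s^2-4)(1-\alpha\beta)}{D_\alpha(z_s)D_\beta(z_s)}.$$
By (5), the run contributes $(-1)^{t-s+1}(1-\alpha\beta)\Pi$.

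2. *Diagonal $s$ is main.* Then $x_s=\eta$ and $\Delta_{s+1}=2\eta\epsilon^2$. The run contributes $(-1)^{t-s+1}\,2(1-\eta\alpha)(1-\eta\beta)\Pi$.

3. *Diagonal $s-1$ has three boxes.* The contribution is a multiple of $\langle\bar xV_2(x)A(x)B(\bar x)\rangle=2\epsilon^2\langle\bar x-x\rangle=0$.

Suppose some diagonal has at least three boxes. The rightmost such diagonal in its component has exactly three, and it is followed by a thick run and then a thin diagonal. Case 3 shows that (4) vanishes.

### Step 4: thin runs

Consider a non-main box $p$ with residue $\omega$, variable $x$, and $z=z_p$. A function on the two roots is given by a unique polynomial $f$ of degree at most one. Represent it by the column $(f(\omega),f(\omega^{-1}))^T$. Let $y$ be the variable on the next diagonal. We claim four rules.

1. Multiplication by $x$ is represented by $\mathsf X_p$.
2. The functional $2\langle f\rangle$ is represented by $\mathsf v$.
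3. The map $f\mapsto2\epsilon\langle f(x)/(x:y)\rangle_x$ is represented by $\mathsf E$.
4. The map $f\mapsto2\epsilon\langle f(x)/(y:x)\rangle_x$ is represented by $\mathsf N$.

The functions $1$ and $x$ have columns $\mathsf u$ and $(\omega,\omega^{-1})^T=\mathsf X_p\mathsf u$. Rule 1 follows from the Cayley–Hamilton theorem. Rule 2 follows from $\mathsf v\mathsf u=2$ and $\mathsf v\mathsf X_p\mathsf u=z$.

For rule 3, use $1/(x:y)=(y-\bar x)/\Delta$, where $\Delta=z_y-z$. The images of $1$ and $x$ are $\epsilon(2y-z)/\Delta$ and $\epsilon(zy-2)/\Delta$. Evaluating these linear polynomials at $y=(q^2\omega)^{\pm1}$ and using (5) gives the columns $(q,-q^{-1})^T$ and $(q\omega,-q^{-1}\omega^{-1})^T$, as required. Rule 4 follows from $1/(x:y)+1/(y:x)=1$.

A main box can only be the first box of its run. There we represent a constant by the corresponding multiple of $\mathsf u$. The rules remain valid, because $\mathsf X_p\mathsf u=\eta\mathsf u$ and $2\epsilon/(\eta:y)=(\eta y-1)/\epsilon$ has column $\mathsf E\mathsf u$.

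Averaging from left to right, a thin run $\rho$ therefore contributes $\epsilon W(\rho)$.

Finally, in a generalized double strip exactly $r-\mathrm{cc}$ thick runs fall under case 1 of Step 3. Multiplying all contributions in (4) gives $\Omega_\theta$. This proves Proposition 3 and Theorem A. ∎

## 5. Proof of Theorem B

Set $\alpha=\beta^{-1}$ in Proposition 3. Then
$$-\frac1{A(X_1)B(X_k)}=\frac{\beta X_1}{(1-\beta X_1)(1-\beta X_k)}=\sum_{j\ge1}\beta^j\sum_{i=1}^jX_1^iX_k^{j-i}.\tag8$$
The factor $(1-\alpha\beta)^{r-1}$ makes $\Omega_\theta$ vanish unless $\theta$ is a strip.

Now $B(x)=-\beta xA(x)$. So the factor in the first row of the table becomes $-\beta A(x)A(y)xy/(y-x)$, which is antisymmetric in $x$ and $y$. We may therefore replace every north step of the thin run by an east step, at the cost of the sign $(-1)^{\mathrm{ht}}$.

After this replacement, the factors $A$ and $B$ cancel except at the ends of the run. The last box carries $1/B(x)=(1-\beta\bar x)/D_\beta(z_x)$. The first box carries $1/A(x)=(1-\alpha x)/D_\alpha(z_x)$ in a border strip, and $B(x)=1-\beta x$ in a double strip.

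Let the run have $d$ boxes and first residue $\omega$. Using $\mathsf v\mathsf X_p^{-1}=\frac2\kappa(q^{-1}\omega_p^{-1},\,q\omega_p)$, we compute
$$\begin{aligned}M_d(\gamma,\omega)&:=\mathsf v(1-\beta\mathsf X_{p_d}^{-1})\mathsf E^{d-1}(1-\gamma\mathsf X_{p_1})\mathsf u\\&=\tfrac2\kappa\bigl[q^d(1-\gamma\omega)(1-\beta q^{-2d}\omega^{-1})-(-q)^{-d}(1-\gamma\omega^{-1})(1-\beta q^{2d}\omega)\bigr].\end{aligned}$$
We claim that, with $\xi=\xi_\theta$,
$$\Omega_\theta(\beta^{-1},\beta)=\operatorname{sgn}\theta\cdot\frac{M_k(\alpha,q^{-k}\xi)}{D_\alpha(z(q^{-k}\xi))\,D_\beta(z(q^{k-2}\xi))}.\tag9$$
In both kinds of strip the last residue is $q^{k-2}\xi$. For a border strip, $d=k$ and $\omega=q^{-k}\xi$, so (9) is immediate.

For a double strip, $d=k-2c$ and $\omega=\eta q^{2c}$. Since $D_\beta=\beta^2D_\alpha$, the product (7) telescopes. The thick run contributes
$$2(-1)^c\,\frac{-\eta\alpha}{D_\alpha(z_{c-1})}.$$
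The identity $1-\beta\omega^{\pm1}=-\beta\omega^{\pm1}(1-\alpha\omega^{\mp1})$ gives $-\eta\alpha M_d(\beta,\omega)=M_k(\alpha,\omega^{-1})$. Also $\omega^{-1}=q^{-k}\xi$ and $z(\omega^{-1})=z_{c-1}$. This proves (9).

Expanding $M_k$ shows that $-\Omega_\theta(\beta^{-1},\beta)$ is $\operatorname{sgn}\theta$ times the right side of (1). Equation (8) and Lemma 2 finish the proof. ∎

## 6. Proof of Theorem C

### The action (3)

It suffices to treat one component, since the actions on different components commute.

For an ordinary component, the quantum torus acts on $\bigoplus_{i\in\mathbb Z}Kv_i$ by $\tau_{k,j}v_i=(Q_lq^{2i+k})^jv_{i+k}$. So $\mathfrak g$ acts by derivations on the wedges $|\nu\rangle=v_{\nu_1}\wedge v_{\nu_2-1}\wedge\cdots$. The sums are finite because $k>0$. Replacing $v_i$ by $v_{i+k}$ adds a border strip with first content $i$ and sign $(-1)^{\mathrm{ht}}$. This is (3).

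For a shifted component with parameter $\eta$, we use the neutral fermions of [DJKM, J]. They satisfy
$$\psi_i\psi_{i'}+\psi_{i'}\psi_i=2(-1)^i\delta_{i,-i'},\qquad \psi_{-i}1=\delta_{i,0}\ \ (i\ge0),\qquad \psi_{\nu_1}\cdots\psi_{\nu_\ell}1=2^\ell P_\nu .$$
Put $a_i=(\eta q^{2i+k})^j-(-1)^k(\eta q^{2i+k})^{-j}$, so that $a_{-i-k}=-(-1)^ka_i$. Define
$$\hat w_{k,j}=\tfrac14\sum_i(-1)^ia_i\psi_{i+k}\psi_{-i}.$$
This sum is finite on each vector. The fermion relations give
$$[\hat w_{k,j},\psi_i]=a_i\psi_{i+k},\qquad \hat w_{k,j}1=\tfrac12\sum_{0\le c<k/2}(-1)^ca_{-c}\,\psi_{k-c}\psi_c1 .$$
Let $a'_i$ be the coefficients for $(k',j')$. By the first identity, $[\hat w_{k,j},\hat w_{k',j'}]$ is the operator of the same form with coefficients $a_{i+k'}a_i'-a'_{i+k}a_i$. These are the coefficients of $[w_{k,j},w_{k',j'}]$ on the $v_i$ with $Q_l=\eta$. So we have a representation of $\mathfrak g$.

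On $P_\nu$, the operator does one of two things. It replaces a part $i\ge0$ by $i+k$, with coefficient $a_i$. Or it inserts two parts $0<c<k-c$, with coefficient $2(-1)^ca_{-c}$.

Diagonal $s$ of a shifted diagram has one box for each part greater than $s$. So these operations add exactly the border strips and the double strips. Reordering the fermions gives one sign for each part of $\nu$ strictly between $i$ and $i+k$, or between $c$ and $k-c$. These parts mark the north steps of the thin run. This proves (3).

### Parts (a) and (b)

All character values of the $Y_\pi$ lie in $R$, so we may set $q=1$. The right side of (1) becomes
$$\frac{\beta\xi}{(1-\beta\xi)^2}-(-1)^k\frac{\beta\xi^{-1}}{(1-\beta\xi^{-1})^2},$$
so $\phi_{k,j}$ becomes $j(\xi^j-(-1)^k\xi^{-j})$. For a strip in component $l$, the quantity $\xi_\theta$ becomes $Q_l$. For odd $k$, the weight $\Omega_\theta(0,0)$ becomes $2\operatorname{sgn}\theta$ on strips and $0$ on other shapes.

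The classical Murnaghan–Nakayama rule and Morris's rule for $P$-functions (see [Mac, III.8] and [JL1, §3.3]) state that
$$p_k^{(l)}|\nu\rangle=\sum\operatorname{sgn}(\lambda/\nu)|\lambda\rangle,$$
summed over strips of size $k$ in component $l$, with $k$ odd if $l$ is shifted. Put
$$y_{k,j}=\sum_l\bigl(Q_l^j-(-1)^kQ_l^{-j}\bigr)p_k^{(l)}.$$
The shifted terms vanish for even $k$. At $q=1$, the operator (3) is multiplication by $y_{k,j}$, and
$$\operatorname{ch}_L(Y_\pi)\big|_{q=1}=\prod_{(k,j)\in\pi}\max(j,1)\,y_{k,j}.\tag{10}$$
Vectors with coordinates in $R$ that are independent at $q=1$ are independent over $K$, since some maximal minor is nonzero.

For fixed $k$, consider the square matrix expressing the $y_{k,j}$ with $(k,j)\in I_L$ in the $p_k^{(l)}$. It is nonsingular by induction on $m$: take the coefficient of the highest power of $Q_m$ in its determinant. For $m=0$ the matrix is empty, $(2)$, or $\left(\begin{smallmatrix}2&-2\\2&2\end{smallmatrix}\right)$.

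So these $y_{k,j}$ freely generate $\mathcal F_L$, and (10) shows that the character table is square and invertible. The even cocenter of a semisimple superalgebra over $K$ has dimension equal to the number of simple supermodules [LS, §2.1]. This proves (a).

For fixed $k$, the Laurent polynomials $Q^j-(-1)^kQ^{-j}$ with $(k,j)\in I$ are linearly independent. Hence any finite set of $y_{k,j}$ with $(k,j)\in I$ is algebraically independent when $m$ is large. With (10) and Lemma 1, this proves (b). It also shows that $\operatorname{ch}=(\operatorname{ch}_L)_L$ is injective on $\mathrm{Tr}$.

### Part (c)

By (1), we have $\phi_{k,j}(\xi^{-1})=-(-1)^k\phi_{k,j}(\xi)$. Its highest term is
$$(2/\kappa)^j\sum_{i=0}^{j-1}q^{(k-1)(j-1-2i)}\,\xi^j\ne0 .$$

Say that $t\in\mathrm{Tr}$ *represents* $g\in\mathfrak g$ if $\operatorname{ch}(t*h)=g\operatorname{ch}(h)$ for all $h\in\mathrm{Tr}$. Such a $t$ is unique, by injectivity of $\operatorname{ch}$. The represented elements form a Lie subalgebra.

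By Theorem B, each $Y_{k,j}$ with $j\ge1$ represents a combination of the $w_{k,i}$ with $i\le j$, in which $w_{k,j}$ has nonzero coefficient. By Lemma 2, $Y_{1,0}$ represents $w_{1,0}$. So every $w_{1,j}$ is represented. These elements generate $\mathfrak g$, because (2) gives, for $k\geq2$,
$$[w_{k-1,j},w_{1,0}]=2\{j\}w_{k,j},\qquad [w_{k-1,1},w_{1,1}]=\{2-k\}w_{k,2}+\{k\}w_{k,0}.$$
We obtain a graded homomorphism $\Psi:U(\mathfrak g)\to\mathrm{Tr}$ with $\operatorname{ch}_L\Psi(u)=u\cdot1$.

At $q=1$, distinct Poincaré–Birkhoff–Witt monomials applied to $1$ give distinct monomials in the $y_{k,j}$. Taking $m$ large shows that $\Psi$ is injective.

The image contains all $Y_{k,j}$ with $j\ge1$. We show by induction that it contains $Y_{k,0}$ for odd $k$. By the inductive hypothesis, it contains every other $Y_\pi$ with $|\pi|=k$. The element $\Psi(w_{k,0})$ is not in their span, because its character specializes to $y_{k,0}$, which is independent of their specializations (10). So its expansion in the basis (b) involves $Y_{k,0}$, and $Y_{k,0}$ lies in the image. Hence $\Psi$ is surjective. ∎

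## 7. Cyclotomic Sergeev algebras

The affine Sergeev algebra over $\mathbb C$ is generated by $\mathfrak S_n$, Clifford generators $c_i$ permuted by $\mathfrak S_n$, and commuting elements $x_i$. The element $x_i$ anticommutes with $c_i$ and commutes with the other $c_j$. The transposition $s_i$ commutes with $x_j$ for $j\neq i,i+1$, and $s_ix_i=x_{i+1}s_i-1-c_ic_{i+1}$.

Take algebraically independent $a_1,\dots,a_m\in\mathbb C$ and $e\in\{0,1\}$, and impose the relation
$$x_1^e\prod_l\bigl(x_1^2-a_l(a_l+1)\bigr)=0.$$
By [SW, §5], the simple supermodules are described as in §2.1, with the same dimensions. The box $p=(i,j)$ in component $l$ now has residue $a_p=a_l+j-i$, where $a_l=0$ for the shifted component. The corresponding eigenvalues are $\pm\sqrt{a_p(a_p+1)}$. Normalize $\chi^\lambda$ as before.

For $j\ge0$, put $Z_{k,j}=\sum_{i=0}^jx_1^ix_k^{j-i}\,s_1\cdots s_{k-1}$. For a strip $\theta$, let $a$ be its first residue if it is a border strip, and let $a=-c$ if it is a double strip.

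**Theorem D.** *The tensor products of the $Z_{k,j}$ span the even cocenter, and*
$$\chi^\lambda(h\otimes Z_{k,j})=\sum_{\theta=\lambda/\nu\text{ a strip of size }k}\operatorname{sgn}\theta\;\varphi_{k,j}(a)\,\chi^\nu(h),$$
*where*
$$\sum_{j\ge0}\varphi_{k,j}(a)u^{-j-2}=\frac{(u+a)(u+a+k)-(-1)^k(u-a)(u-a-k)}{\bigl(u^2-a(a+1)\bigr)\bigl(u^2-(a+k-1)(a+k)\bigr)}.\tag{11}$$

*Proof.* Filter the algebra by degree in the $x_i$. In the associated graded algebra, the moves of Lemma 1 reduce each even monomial to a multiple of a tensor product of elements $x_1^j\sigma$. They also reduce $Z_{k,j}$ to $(j+1)x_1^j\sigma$. Induction on degree proves the spanning statement.

The proof of Lemma 2 now applies with the intertwiner defined by
$$s_i=\Phi_i+(x_{i+1}-x_i)^{-1}+(x_i+x_{i+1})^{-1}c_ic_{i+1}.$$
It gives the same recursion with the weights $2^k\sum\langle F/\prod_i(x_{p_{i+1}}-x_{p_i})\rangle$.

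Section 5 showed that the weight of (8) is $\operatorname{sgn}\theta$ times (1) for a strip, and zero otherwise. This is an identity of rational functions. Substitute $q=\exp(\hbar/2)$, $Q_l=\exp(\hbar a_l)$ and $\beta=\exp(-\hbar u)$, multiply by $\hbar^2$, and let $\hbar\to0$.

The roots of $x+\bar x=z_p$ are $1\pm\hbar\sqrt{a_p(a_p+1)}+O(\hbar^2)$, and $\epsilon=\hbar+O(\hbar^3)$. So the left side tends to the degenerate weight of
$$\frac1{(u-x_1)(u-x_k)}=\sum_{j\ge0}u^{-j-2}\sum_{i=0}^jx_1^ix_k^{j-i}.$$
On the right side, $\xi_\theta=\exp(\hbar(a+k/2))$. The numerator of (1) is $\hbar^2$ times the numerator of (11), up to $O(\hbar^3)$. The same holds for each of the two factors in the denominator. So the limit is $\operatorname{sgn}\theta$ times (11). ∎
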